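# Recovering a Riemannian manifold from local boundary data of fractional-order operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P=(-\Delta_g+V)^a$, $0<a<1$, on a complete Riemannian manifold $M$, and let $\Omega$ be a smooth bounded subset, with $d(x)=\operatorname{dist}(x,\partial\Omega)$. We study Gel'fand's inverse problem for the local boundary condition prescribing $u/d^{a-1}$. The data are the Dirichlet eigenvalues and the boundary values of $u_k/d^a$ for the eigenfunctions $u_k$.

We show that these data, on two small boundary patches, determine $M$, $g$ and $V$ up to isometry, both inside and outside $\Omega$. The coefficients are assumed known and analytic near the normal geodesics from the patches, up to a focal point or into a Euclidean end. Elsewhere they are arbitrary and smooth. In particular, on a smooth bounded domain in $\mathbb R^n$ the data determine every metric that is Euclidean outside a compact subset of the domain. The result holds for all $a$ outside a countable set, and includes all rational $a$ with even denominator. The proof rests on a complete expansion of the large solutions for a large spectral parameter.

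## 0. Introduction

Let $(M,g)$ be a complete Riemannian manifold of dimension $n\ge2$. Let $L=-\Delta_g+V$ with $V\ge0$, and let $P=L^a$, $0<a<1$. Although $P$ is nonlocal, it admits a local nonhomogeneous boundary condition on a smooth bounded open set $\Omega$:
$$
Pu-\lambda u=0\text{ in }\Omega,\qquad u=0\text{ in }M\setminus\Omega,\qquad \gamma_0^{a-1}u=\varphi\text{ on }\partial\Omega .\tag{0.1}
$$
Here $\gamma_0^\mu u=\Gamma(\mu+1)(u/d^\mu)|_{\partial\Omega}$. The condition is due to Grubb [G15] and Abatangelo [A15]. The spectral parameter was introduced by Chan, Gómez-Castro and Vázquez [CGV21], and Grubb [G21] developed the resolvent and evolution theory that is our point of departure.

Away from $\operatorname{supp}\varphi$ the solution behaves like $d^a$, and $\gamma_0^au$ is its Neumann value. The poles and residues of the Dirichlet-to-Neumann operator are given by the *boundary spectral data*
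$$
\{\lambda_k,\ \gamma_0^au_k\}_{k\in\mathbb N},\tag{0.2}
$$
where the $u_k$ are a real orthonormal basis of Dirichlet eigenfunctions.

Do these data determine the operator? For $a=1$ this is Gel'fand's problem, solved by Belishev and Kurylev [BK92]. Their method uses finite propagation speed and unique continuation from Cauchy data, and neither is available for $a<1$.

Call $a\in\,]0,1[$ **admissible** if either $a$ is rational with even denominator (in lowest terms), or $e^{i\pi/a}$ is transcendental. Only countably many $a$ are not admissible. The values $\frac12,\frac14,\frac34$ are admissible, and so is every irrational algebraic $a$, by the Gelfond–Schneider theorem. The following is a special case of our main result.

**Theorem 0.1.** *Let $a$ be admissible, and let $\Omega\subset\mathbb R^n$ be bounded and smooth, with connected complement. For $j=1,2$, let $g_j$ be a smooth metric on $\mathbb R^n$ and $V_j\ge0$ a smooth function, such that $g_j$ is Euclidean and $V_j=0$ outside a compact subset of $\Omega$. Assume that the operators $(-\Delta_{g_j}+V_j)^a$ have the same data* (0.2).

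*Then $g_1=\Psi^*g_2$ and $V_1=\Psi^*V_2$ for a diffeomorphism $\Psi$ that is the identity outside a compact subset of $\Omega$. When $\Omega$ is convex, it suffices that the traces in* (0.2) *agree on an arbitrary nonempty open subset of $\partial\Omega$.*

No smallness, simplicity or nontrapping condition is imposed. The paper treats the following points.

**1)** *The asymptotics of* (0.1) *for $\lambda\to-\infty$.* For every $a\in\,]0,1[$ we show that the solutions, and the Dirichlet-to-Neumann operator off the diagonal, have complete expansions. A distinguished part of the latter expansion is linear in the kernel of $P$. See Theorems 4.2 and 4.3. The method is a Wiener–Hopf construction in the tradition of Eskin [E81]. The one-dimensional factor goes back to Darling [D56], and its dependence on the arithmetic of $a$ was studied by Kuznetsov [K11].

**2)** *The determination of $(M,g,V)$ from two boundary patches.* See Theorem 5.5 and Corollary 5.6. The topology of $M$ and the rest of $\partial\Omega$ may be unknown.

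Inverse problems for fractional-order operators have mostly been studied with data on open sets, starting with Ghosh, Salo and Uhlmann [GSU20]. Metrics were recovered from such data by Feizmohammadi, Ghosh, Krupchyk and Uhlmann [FGKU21], and by these authors with Rüland and Sjöstrand [FGKRSU25]. For $(-\Delta)^a+V$, Ghosh [Gh20] used exterior sources and boundary observations, and Das and Ghosh [DG25] recovered potentials from (0.2) under additional hypotheses. Gimperlein and Goffeng [GG26] posed the Calderón problem for (0.1) with $\lambda=0$, and determined the Taylor series of $V$ at $\partial\Omega$. We know of no earlier global determination of a metric from local boundary data.

**3)** *Evolution problems.* The same conclusion follows from measurements for the heat equation with the boundary condition in (0.1), during an arbitrarily short time, with sources and observations on disjoint patches. See Corollary 5.7.

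The results have three limitations. We use all values of $\lambda$, so the problem at one fixed $\lambda$ is not solved here. The coefficients must be known and analytic near the patches and along their normal geodesics. Finally, uniqueness is left open for the nonadmissible $a$, such as $a=\frac13$; see Remark A.2.

*Plan of the paper:* Section 1 explains the method. Section 2 collects the facts on $P$ and its Dirichlet problems. Section 3 solves a model problem with a large parameter, and Section 4 derives the expansions. Section 5 treats the inverse problem. The Appendix proves the nonvanishing of a sequence of constants, which is the only place where admissibility is used.

## 1. A simple introduction to the method

This section is motivation only. Write $\lambda=-\kappa^{2a}$. For $a=1$ the solution of (0.1) decays like $e^{-\kappa d}$, and the interaction between distinct boundary points is exponentially small. For $a<1$, the function $\kappa^au$ converges to a single layer on $\partial\Omega$, and two such layers interact directly through the kernel $P(x,y)$.

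The corrections to this limit are of two kinds. Those containing a factor $\kappa^{-2a}$ come from repeated interactions and are nonlinear in $P$. The others come from the thickness of the layers. For $a=\frac12$, for example, the layer is effectively located at depth $(\pi\kappa)^{-1}\log\kappa$. The powers of $\kappa^{-1}\log\kappa$ then give the Taylor series of $P(x,y)$ as $x$ and $y$ move inward at the same speed. In general, the data determine $P(x,y)$ to infinite order along the hypersurface $d(x)=d(y)$.

The difference $D$ of the kernels of two operators solves $(L_x-L_y)D=0$ where the coefficients agree, and $d(x)=d(y)$ is characteristic for this equation. If $D$ vanishes on it, the first nonzero transversal derivative of $D$ solves a transport equation along the normal geodesics. A nonzero solution would blow up at a focal point, or decay too slowly at infinity. Hence $D=0$, and the problem is reduced to one with data on an open set.

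## 2. Preliminaries

### 2.1 The operator $P$

Throughout, $M$ is smooth, complete, connected and without boundary, $V\ge0$ is smooth, and $\Omega$ is relatively compact with smooth nonempty boundary. Pairings $\langle\cdot,\cdot\rangle$ are bilinear and use the Riemannian measures. Restriction to $\Omega$ is denoted $r^+$, and functions on $\Omega$ are extended by zero.

By the spectral theorem,
$$
P=C_a\int_0^\infty(1-\cos t\sqrt L)\,t^{-1-2a}\,dt,\qquad C_a>0.\tag{2.1}
$$
With $\chi\in C_0^\infty(]-\rho,\rho[)$ equal to 1 near 0, write
$$
P=P'+P'',\qquad P'=C_a\int_0^\infty(1-\chi(t)\cos t\sqrt L)\,t^{-1-2a}\,dt.\tag{2.2}
$$
All the operators $L^kP''$ are bounded in $L_2$, so $P''$ has a smooth kernel. By finite propagation speed, $P'$ enlarges supports by at most $\rho$, and near a compact set it agrees with the corresponding operator on a closed manifold. Hence $P$ is a classical pseudodifferential operator with even symbol and principal symbol $|\xi|_g^{2a}$, by Seeley [S67]; cf. also [G15].

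Let $(x',s)$ be normal coordinates on a collar $\mathcal C=\{|s|<s_0\}$ of $\partial\Omega$, with $s=d$ in $\Omega\cap\mathcal C$. Set $\omega(z)=(-z^2)^a$ for $z\in\mathbb C\setminus\mathbb R$. The usual expansion of $P$ on oscillating functions, together with the evenness, gives for $h\in C_0^\infty(\mathcal C)$ and $z\in i\mathbb R$, $|z|\ge1$:
$$
P(e^{zs}h)=e^{zs}\sum_{j<J}\omega(z)z^{-j}B_jh+\rho_J(z),\qquad \|\rho_J(z)\|_{C^l(\overline\Omega)}=O(|z|^{2a-J+l}).\tag{2.3}
$$
The $B_j$ are differential operators determined by the symbol of $P$, and $B_0=I$. Each estimate involves only finitely many derivatives of $h$.

On $\mathcal C\times\mathcal C$ write $x=(x',s)$, $y=(y',s')$, and
$$
\tau=s-s',\qquad \sigma=\tfrac12(s+s').
$$
Let $\mathcal J(x',s)$ be the Jacobian of the normal exponential map, and let $H=\partial_s\log\mathcal J$. Since $-L=\partial_s^2+H\partial_s$ plus tangential terms,
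$$
\Box:=L_y-L_x=\bigl(2\partial_\sigma+H(x)+H(y)\bigr)\partial_\tau+Q,\tag{2.4}
$$
where $Q$ contains no derivatives in $\tau$.

### 2.2 The Dirichlet problems

We use the spaces of [G15, G21]. The space $\dot H^t_q(\overline\Omega)$ consists of the elements of $H_q^t$ supported in $\overline\Omega$. Moreover $\mathcal E_\mu=d^\mu C^\infty(\overline\Omega)$, and $H_q^{a(2a)}\subset\dot H_q^a(\overline\Omega)$ is the $a$-transmission space. The following facts hold for $1<q<\infty$, with $1/q+1/q'=1$.

**(F1)** $r^+P$ maps $\mathcal E_{a-1}$ into $C^\infty(\overline\Omega)$. The space $\mathcal E_a$ is dense in $H_q^{a(2a)}$. For $q>1/a$, $\gamma_0^a$ is continuous from $H_q^{a(2a)}$ to $L_q(\partial\Omega)$. See [G15, Sect. 4–5].

**(F2)** $r^+P\colon H_q^{a(2a)}\to L_q(\Omega)$ is Fredholm. If $u\in\dot H_q^t(\overline\Omega)$ for some $t>a-1/q'$ and $r^+Pu\in L_q(\Omega)$, then $u\in H_q^{a(2a)}$. See [G15, Th. 4.4].

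**(F3)** For $u\in\mathcal E_{a-1}$ and $w\in\mathcal E_a$,
$$\int_\Omega(u\,Pw-Pu\,w)=\langle\gamma_0^{a-1}u,\gamma_0^aw\rangle .$$
See [G18, Cor. 4.5]. The formula carries over to manifolds by a partition of unity.

The $L_2$-Dirichlet realization $P_D$ is selfadjoint and nonnegative, with compact resolvent. For $\Lambda>0$, the operator $r^+P+\Lambda\colon H_q^{a(2a)}\to L_q(\Omega)$ has an inverse $R_\Lambda$, independent of $q$, as in [G21, Th. 4.16]. Indeed, repeated use of (F2) and Sobolev embedding shows that the kernel is trivial and that the closed range contains $L_\infty(\Omega)$. Note that $\|\Lambda R_\Lambda\|_{\mathcal L(L_2)}\le1$.

From now on fix $q\in\,]1,(1-a)^{-1}[$. Then $d^{a-1}\in L_q(\Omega)$ and $q'>1/a$. For $\varphi\in C^\infty(\partial\Omega)$ let $h_\varphi=\chi_0(s)\varphi(x')$, where $\chi_0$ has small support and equals 1 near 0. Let $u_\varphi=h_\varphi s_+^{a-1}/\Gamma(a)$. As in [G21, Th. 5.4], the solution of (0.1) with $\lambda=-\Lambda$ is
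$$
K_\Lambda\varphi=u_\varphi-R_\Lambda r^+(P+\Lambda)u_\varphi .\tag{2.5}
$$
By density, (F3) holds for $w=R_\Lambda f$ with $f\in L_{q'}(\Omega)$. Since $R_\Lambda$ is symmetric, this gives
$$
\langle K_\Lambda\varphi,f\rangle=\langle\varphi,\gamma_0^aR_\Lambda f\rangle,\qquad f\in L_{q'}(\Omega).\tag{2.6}
$$

## 3. Symbols with a large parameter

In Sections 3 and 4, $a\in\,]0,1[$ is arbitrary, and $\Lambda=\kappa^{2a}$ with $\kappa\ge3$.

### 3.1 The asymptotic scale

Let $\ell$ be the smallest positive integer in $2a\mathbb N$, with $\ell=\infty$ when $a$ is irrational. A rational $a$ has even denominator exactly when $\ell$ is odd. Set
$$
e_m(\zeta)=\zeta^m(\log\zeta)^{\lfloor m/\ell\rfloor},\qquad m\in\mathbb N_0 .
$$
We call $e_m(\zeta)\zeta^{2ak}$, $m,k\in\mathbb N_0$, a *monomial of degree* $m+2ak$. Distinct pairs $(m,k)$ give monomials of distinct orders of magnitude for $\zeta\to0$.

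Lowering the power of the logarithm in a monomial gives a monomial of the same degree with $k\ge1$. Hence the monomials span an algebra $\mathcal P$, and those with $k\ge1$ span the ideal $\mathcal I=\zeta^{2a}\mathcal P$. A product $e_me_{m'}$ either equals $e_{m+m'}$ or lies in $\mathcal I$. Adding a constant to $\log\zeta$ changes $e_m$ by an element of $\mathcal I$.

Write $\varepsilon_m=e_m(1/\kappa)$. A family $x_\kappa$ in a Fréchet space has an *expansion of order $N$* if
$$
x_\kappa=\sum_{m+2ak\le N}\varepsilon_m\Lambda^{-k}x_{mk}+o(\kappa^{-N}),\qquad\kappa\to\infty .
$$
The coefficients are unique. The expansion is *complete* if this holds for all $N$. For compactly supported distributions we require it to hold in some $H^{-N'}$, with $N'$ depending on $N$.

The *principal part* is the formal sum
$$
[x]=\sum_m\varepsilon_mx_{m0}.
$$
It is multiplicative, with products computed modulo $\mathcal I$. If $x_\kappa$ has an expansion, then $[\Lambda^{-1}x]=0$.

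### 3.2 Factorization and splitting

Estimates in open sectors are understood to be uniform in closed subsectors.

Let $\mathcal A$ be the algebra of holomorphic functions $G$ on $\mathbb C\setminus\mathbb R$ with asymptotic expansions
$$
G(\zeta)\sim\sum c^\pm_{mk}\,e_m(\zeta)\zeta^{2ak}\quad\text{for }\zeta\to0,\ \pm\operatorname{Im}\zeta>0,\qquad\text{where }c_{m0}^+=c_{m0}^-.
$$
Put $[G]=\sum c^+_{m0}e_m$. Then $\omega\in\mathcal A$ and $[\omega]=0$. We say that $G$ is of *plus type*, resp. *minus type*, if it extends holomorphically to $-\pi<\arg\zeta<\pi$, resp. $0<\arg\zeta<2\pi$, with its expansion and its stated bounds at infinity valid there.

**Lemma 3.1.** *There is a function $\Phi$, with $\Phi$ and $1/\Phi$ of plus type, such that*
$$
\Phi(\zeta)\Phi(-\zeta)=1+\omega(\zeta),\qquad \Phi(\zeta)=\zeta^a(1+O(|\zeta|^{-c}))\text{ for }\zeta\to\infty,
$$
*with some $c>0$. With $\vartheta=\pi/(2a)$,*
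$$
[\log\Phi]=\sum_{j<\ell,\ j\text{ odd}}\frac{(-1)^{(j-1)/2}}{j\sin j\vartheta}\,\zeta^j+c_*e_\ell .\tag{3.1}
$$
*Here $c_*\ne0$ if $\ell$ is odd, and the last term is absent otherwise.*

*Proof.* For $0<c<\min\{1,2a\}$ define
$$
\log\Phi(\zeta)=\frac1{2\pi i}\int_{\operatorname{Re}w=c}\frac{\pi\,\zeta^w}{2w\,\sin(\vartheta w)\cos(\pi w/2)}\,dw .
$$
The integral converges exponentially for $|\arg\zeta|\le\pi$, since $\vartheta>\pi/2$. For nonreal $\zeta$,
$$\zeta^w+(-\zeta)^w=2\cos(\pi w/2)(-\zeta^2)^{w/2}.$$
Hence $\log\Phi(\zeta)+\log\Phi(-\zeta)$ is the Mellin integral for $\log(1+\omega(\zeta))$.

Moving the contour to $\operatorname{Re}w=-c$ gives $a\log\zeta+O(|\zeta|^{-c})$. Moving it to the right gives the expansion at 0, from the poles in $2a\mathbb N$ and at the odd integers. The double poles are the odd integers divisible by $\ell$. All the resulting terms lie in $\mathcal I$, except those displayed in (3.1). $\square$

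Define constants $c_m$ and $b_m$ by
$$
[\Phi^{-1}]=\sum_m c_me_m,\qquad [\Phi^{-2}]=\sum_m b_me_m.\tag{3.2}
$$

**Lemma 3.2.** *Let $l\in\mathbb N_0$ and $0<\nu<1$. Suppose that $\zeta^lF\in\mathcal A$ and $F=O(|\zeta|^{-\nu})$ at infinity. Then $F=F_++F_-$, where $F_\pm$ have the same two properties and $\zeta^lF_\pm$ are of plus, resp. minus type.*

*Proof.* Consider the terms of one fixed degree in the expansion of $F$. Those in the upper half-plane extend to a function on $-\pi<\arg\zeta<\pi$. After subtracting it, we are left with multiples of
$$\zeta^{-l}e_m(\zeta)\zeta^{2ak}=\zeta^\beta(\log\zeta)^j,\qquad k\ge1,$$
in the lower half-plane only.

Such a term is the difference between the branches of $\zeta^\beta A(\log\zeta)$ on $0<\arg\zeta<2\pi$ and on $-\pi<\arg\zeta<\pi$, provided that the polynomial $A$ solves
$$e^{2\pi i\beta}A(t+2\pi i)-A(t)=t^j.$$
There is a solution of degree $j$ if $\beta\notin\mathbb Z$, and of degree $j+1$ if $\beta\in\mathbb Z$. In the latter case $2ak$ is a positive multiple of $\ell$, so $\lfloor(m+2ak)/\ell\rfloor\ge j+1$. In both cases $\zeta^{l+\beta}A(\log\zeta)\in\mathcal P$.

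Multiply these plus and minus functions by high powers of $(1+\zeta)^{-1}$, resp. $(1-\zeta)^{-1}$, and subtract them from $F$, in order of increasing degree. For $N\ge2$, finitely many steps leave a remainder $F_N$ that is $O(|\zeta|^N)$ at 0 and $O(|\zeta|^{-\nu})$ at infinity. It is the sum of the Cauchy integrals
$$
\pm\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{F_N(\eta)}{\zeta-\eta}\,d\eta,\qquad\pm\operatorname{Re}\zeta>0 .
$$
These continue to the two slit planes by rotation of the rays of integration, keeping $|\zeta-\eta|\ge c(|\zeta|+|\eta|)$. They are $O(|\zeta|^{-\nu})$ at infinity, and have Taylor expansions at 0 with error $O(|\zeta|^{N-1})$.

The functions $F_+$ obtained for two values of $N$ differ by a function that is holomorphic on $\mathbb C\setminus\{0\}$, bounded near 0, and tends to 0 at infinity. So they coincide, and $F_\pm$ have complete expansions. $\square$

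### 3.3 The model problem

Let $W_j^\mu$ be the space of finite sums of *symbols*
$$
p(z,\kappa)=\varepsilon_{j-l}\,z^{-l}G(z/\kappa),\qquad 0\le l\le j,\quad G\in\mathcal A,\quad G=O(|\zeta|^{l+\mu})\text{ at infinity},
$$
considered for $|z|\ge1$. Plus and minus symbols are defined by the type of the functions $G$. In products with symbols, $\omega$ and $\Phi$ are evaluated at $\zeta=z/\kappa$. Multiplication by $\omega z^{-l}$ maps $W_j^\mu$ into $W_{j+l}^{\mu+2a-l}$.

Writing $\log(z/\kappa)=\log z+\log(1/\kappa)$, we see that $p\in W_j^\mu$ has a complete expansion in $\kappa$, and that
$$
[p]=\sum_m \alpha_m\,\varepsilon_m z^{m-j}\quad\text{with constants }\alpha_m.\tag{3.3}
$$
For $N\in\mathbb N_0$, let $p^{(N)}$ be the sum of the terms of degree $\le N$. Its coefficients are $O(|z|^{N+1-j})$. Considering $|z|\le\kappa$ and $|z|>\kappa$ separately, we find for a small $\delta>0$:
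$$
|p-p^{(N)}|\le C(\log\kappa)^j\Bigl(\kappa^{-N-\delta}|z|^{N+\delta-j}+1_{\{|z|>\kappa\}}\,\kappa^{-j}|z/\kappa|^\mu\Bigr).\tag{3.4}
$$

Let $Z_0=\{i\theta:\theta\in\mathbb R,\ |\theta|\ge1\}$, and let $Z_+$ and $Z_-$ be the right and left halves of the unit circle. All are oriented upwards. Define the distributions in $s$
$$
\mathcal L_0p=\frac1{2\pi i}\int_{Z_0}e^{zs}p\,dz,\qquad \mathcal Lp=\frac1{2\pi i}\int_{Z_0\cup Z_+}e^{zs}p\,dz,
$$
the latter for plus symbols. Then $\mathcal Lp$ is supported in $s\ge0$. We have $\mathcal Lz^m=\delta^{(m)}$ for $m\in\mathbb N_0$, and $\mathcal Lz^{-\beta}=s_+^{\beta-1}/\Gamma(\beta)$ for $\beta>0$. The model operator is
$$
\mathcal Mp=\mathcal Lp+\mathcal L_0(\omega p).
$$
For families of distributions on $s>0$ we write $f\equiv f'$ when $f-f'$ has a complete expansion in $C^\infty([0,s_0])$ with principal part zero. Fix $\nu\in\,]a,1[$.

**Lemma 3.3.** $1^\circ$ *Let $p^\circ\in W_j^{a-1}$ with $[p^\circ]=0$. There is a plus symbol $p\in W_j^{-a-\nu}$ with $\mathcal Mp\equiv\mathcal L_0p^\circ$, such that $[p]$ contains no negative powers of $z$.*

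$2^\circ$ *There is a plus symbol $p\in W_1^{-a-\nu}$ with $\mathcal Mp\equiv1$.*

$3^\circ$ *The plus symbol $p=1/\Phi\in W_0^{-a}$ satisfies $\mathcal Mp\equiv0$.*

*Proof.* Let $p^\circ\in W_j^{a-1}$ be arbitrary. Lemma 3.2 gives $p^\circ/\Phi(-\zeta)=t_++t_-$, with plus and minus symbols $t_\pm\in W_j^{-\nu}$. The terms $\varepsilon_mz^{m-j}$ with $m<j$ belong to $W_j^{-1}$ and are of both types. Moving them from $t_-$ to $t_+$, we arrange that $[t_-]$ contains no negative powers of $z$. With $p=t_+/\Phi(\zeta)$ and $p^-=\Phi(-\zeta)t_-$, we have
$$
(1+\omega)p=p^\circ-p^-,\qquad\text{hence}\qquad [p]=[p^\circ]-[p^-],\tag{3.5}
$$
and $[p^-]$ contains no negative powers.

For $s>0$ the integral of $e^{zs}p^-$ over $Z_0\cup Z_-$ vanishes. Thus
$$
\mathcal Mp=\mathcal L_0p^\circ+\frac1{2\pi i}\int_{Z_+}e^{zs}p\,dz+\frac1{2\pi i}\int_{Z_-}e^{zs}p^-\,dz,\qquad s>0 .
$$
The last two terms have complete expansions in $C^\infty$. The coefficients of $[p^-]$ are entire, so $Z_-$ can be replaced by $Z_+$ in the principal part. The principal part of the sum of the two terms is therefore $(2\pi i)^{-1}\int_{Z_+}e^{zs}[p^\circ]\,dz$.

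This shows $1^\circ$. It shows $2^\circ$ when we take $p^\circ=z^{-1}$. For $3^\circ$, use (3.5) with $p^\circ=0$ and $p^-=-\Phi(-\zeta)$. $\square$

## 4. Asymptotics of the large solutions

### 4.1 Approximate solutions

Let $\mathbf j$ run through the finite sequences of positive integers, and let $|\mathbf j|$ be the sum of the entries. Let $p_\emptyset$ be the symbol in Lemma 3.3 $2^\circ$ or $3^\circ$, and let $B_\emptyset=I$. For $l\ge1$ define recursively
$$
B_{(\mathbf j,l)}=B_lB_{\mathbf j},\qquad p^\circ_{(\mathbf j,l)}=-\omega z^{-l}p_{\mathbf j},
$$
and let $p_{(\mathbf j,l)}$ be the symbol that Lemma 3.3 $1^\circ$ associates with $p^\circ_{(\mathbf j,l)}$. These symbols are chosen once and for all, independently of the geometry. For $h$ compactly supported in $\mathcal C$, put
$$
w_\kappa=\sum_{|\mathbf j|<J}(B_{\mathbf j}h)\,\mathcal Lp_{\mathbf j}(s).\tag{4.1}
$$
By (3.4), $w_\kappa$ has an expansion of any given order in a Sobolev space of negative order, when $h$ is sufficiently smooth.

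Call a family *$(N,N')$-regular* if it has an expansion of order $N$ in $L_\infty(\Omega)$ with coefficients in $C^{N'}(\overline\Omega)$.

**Proposition 4.1.** *Let $N,N'\in\mathbb N$. Let $J$ be sufficiently large, and let $h\in C^{N''}$ with $N''$ sufficiently large.*

$1^\circ$ *If $p_\emptyset=1/\Phi$, then $r^+(P+\Lambda)w_\kappa$ is $(N,N')$-regular.*

$2^\circ$ *If $p_\emptyset$ is the symbol in Lemma* 3.3 $2^\circ$*, then $r^+(P+\Lambda)w_\kappa-\Lambda r^+h$ is $(N,N')$-regular.*

*Proof.* Apply $P$ under the integral sign in (4.1) and use (2.3). In $\Omega$, the operator $1+\Lambda^{-1}P$ maps the term with index $\mathbf j$ to
$$
(B_{\mathbf j}h)\,\mathcal Mp_{\mathbf j}-\sum_{1\le l<J}(B_{(\mathbf j,l)}h)\,\mathcal L_0p^\circ_{(\mathbf j,l)}+\frac{\Lambda^{-1}}{2\pi i}\int_{Z_0\cup Z_+}p_{\mathbf j}\,\rho_J\,dz .\tag{4.2}
$$
Here $\rho_J$ is the remainder in (2.3) for the function $B_{\mathbf j}h$ when $z\in Z_0$, and $\rho_J=P(e^{zs}B_{\mathbf j}h)$ when $z\in Z_+$. By (2.3) and (3.4), the last integral is $(N,N')$-regular for large $J$.

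Now sum over $|\mathbf j|<J$. By Lemma 3.3, the first term in (4.2) with $\mathbf j\neq\emptyset$ cancels the corresponding term from the predecessor of $\mathbf j$. For $\mathbf j=\emptyset$ it gives $0$, resp. $h$. In each case the error has a complete expansion in $C^\infty(\overline\Omega)$ with principal part zero.

The terms that remain contain $\mathcal L_0p^\circ_{(\mathbf j,l)}$ with $|\mathbf j|+l\ge J$. Then $\mathbf j\ne\emptyset$, so $p^\circ_{(\mathbf j,l)}\in W_j^{\mu}$ with $j\ge J$ and $\mu=a-1-\nu<-1$. Integrating (3.4) over $Z_0$ shows that these terms are $(N+2,N')$-regular when $J>N+N'+5$. Their principal parts vanish, since $[\omega]=0$.

Finally, an $(N+2,N')$-regular family with principal part zero becomes $(N,N')$-regular after multiplication by $\Lambda$. $\square$

### 4.2 The expansion of the Dirichlet-to-Neumann operator

For $\varphi,\psi\in C^\infty(\partial\Omega)$ we write
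$$
u_\kappa=\kappa^aK_\Lambda\varphi,\qquad v_\kappa=\kappa^aK_\Lambda\psi .
$$

**Theorem 4.2.** $1^\circ$ *One has $|u_\kappa|\le C_\kappa d^{a-1}$ and $\|u_\kappa\|_{L_1}=O(\kappa^a)$. The family $u_\kappa$ has a complete expansion, both as a distribution on $M$ and in $C^\infty(\Omega)$.*

$2^\circ$ *The principal part is $[u]=\sum_m\varepsilon_m\,\mu_m\varphi$, where*
$$
\mu_m\varphi=c_m\,h_\varphi\,\delta^{(m)}(s)+\sum_{1\le|\mathbf j|\le m}c_{\mathbf j,m}\,(B_{\mathbf j}h_\varphi)\,\delta^{(m-|\mathbf j|)}(s),\tag{4.3}
$$
*with $c_m$ from* (3.2) *and constants $c_{\mathbf j,m}$ independent of the geometry.*

$3^\circ$ *Let $\varphi$ and $\psi$ have disjoint supports. Then*
$$\mathcal N_{\varphi\psi}(\Lambda)=\langle\gamma_0^aK_\Lambda\varphi,\psi\rangle$$
*is well defined, $\Lambda\mathcal N_{\varphi\psi}(\Lambda)$ has a complete expansion, and*
$$
[\Lambda\mathcal N_{\varphi\psi}]=-\langle P[u],[v]\rangle .\tag{4.4}
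$$

*Proof.* We start with two observations for fixed $\kappa$. Suppose that $p$ is holomorphic and $O(|z|^{-\beta})$ for $|z|\ge1$, $|\arg z|\le3\pi/4$. Then $p$ is a symbol of order $-\beta$ on the imaginary axis, and a dyadic decomposition gives $h\mathcal Lp\in\dot H_q^t(\overline\Omega)$ for all $t<\beta-1/q'$. So the a priori condition in (F2) holds whenever $\beta>a$.

Moreover, $|p_{\mathbf j}|\le C\kappa^a|z|^{-a}$ in this sector. Rotating the contour to the rays $\arg z=\pm3\pi/4$ gives
$$
|w_\kappa|\le C\kappa^ad^{a-1}.\tag{4.5}
$$

*The resolvent.* Let $T_\kappa=\Lambda R_\Lambda$. We claim that for every real $N$ there is an $N'$ such that $T_\kappa f$ has an expansion of order $N$ in $H^{-N'}$ for all $f\in C^{N'}(\overline\Omega)$. Since $\|T_\kappa\|_{\mathcal L(L_2)}\le1$, the same then holds for $T_\kappa f_\kappa$ when $f_\kappa$ is $(N,N')$-regular.

The claim is trivial for $N<0$. Assume it for $N$, and let $f$ be sufficiently smooth. Write $f=r^+h+f^\flat$, with $h$ supported in $\mathcal C$ and $f^\flat$ compactly supported in $\Omega$. With $w_\kappa$ from Proposition 4.1 $2^\circ$,
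$$
r^+(P+\Lambda)(w_\kappa+f^\flat)=\Lambda f+f_\kappa,
$$
where $f_\kappa$ is $(N,N')$-regular. By (F2), $w_\kappa+f^\flat\in H_q^{a(2a)}$. Hence
$$T_\kappa f=w_\kappa+f^\flat-\Lambda^{-1}T_\kappa f_\kappa,$$
which proves the claim for $N+2a$.

*The large solution.* Take $w_\kappa$ from Proposition 4.1 $1^\circ$ with $h=h_\varphi$, and put $f_\kappa=r^+(P+\Lambda)w_\kappa$. We have $u_\varphi=h_\varphi\mathcal Lz^{-a}$. By Lemma 3.1, all the symbols in $w_\kappa-\kappa^au_\varphi$ are $O(|z|^{-\beta})$ with some $\beta>a$. So this function is in $H_q^{a(2a)}$, by (F1) and (F2). Now (2.5) gives
$$
u_\kappa=w_\kappa-R_\Lambda f_\kappa=w_\kappa-\Lambda^{-1}T_\kappa f_\kappa .\tag{4.6}
$$
The orders of regularity of $f_\kappa$ are arbitrary, so $u_\kappa$ has a complete expansion as a distribution. Its principal part agrees with $[w]$ to any prescribed order. This gives (4.3), by (3.3) and Lemma 3.3 $1^\circ$. The bounds in $1^\circ$ follow from (4.5) and (4.6), since $R_\Lambda f_\kappa$ is bounded for each $\kappa$ and is $O(1)$ in $L_2$.

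*The interior expansion.* In $\Omega$, the function $u_\kappa$ is smooth and $u_\kappa=-\Lambda^{-1}Pu_\kappa$. So its coefficients satisfy $u_{m0}=0$ and $u_{m,k+1}=-Pu_{mk}$ there. By pseudolocality they are smooth in $\Omega$. The remainder $y_\kappa$ after the terms of degree $\le N$ then satisfies $(P+\Lambda)y_\kappa=o(\kappa^{2a-N})$ in $C^\infty(\Omega)$.

For $\chi,\chi_1\in C_0^\infty(\Omega)$ with $\chi_1=1$ near $\operatorname{supp}\chi$, one has, uniformly in $\Lambda\ge1$,
$$
\|\chi y_\kappa\|_{H^t}\le C\bigl(\|\chi_1(P+\Lambda)y_\kappa\|_{H^t}+\|y_\kappa\|_{H^{-N'}}\bigr).
$$
This follows by the usual iteration with nested cutoffs, since $(1+L)^a(P+\Lambda)^{-1}$ is uniformly bounded and $P\chi-\chi P$ has order $2a-1$. Thus $y_\kappa=o(\kappa^{2a-N})$ in $C^\infty(\Omega)$ for every $N$, which completes $1^\circ$.

*The Neumann value.* Near $\operatorname{supp}\psi$, formula (4.6) shows that $u_\kappa$ coincides with $-R_\Lambda f_\kappa\in H_{q'}^{a(2a)}$. So the trace exists there, and (2.6) gives
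$$
\Lambda\mathcal N_{\varphi\psi}(\Lambda)=-\kappa^a\langle\gamma_0^aR_\Lambda f_\kappa,\psi\rangle=-\langle f_\kappa,v_\kappa\rangle .
$$
Given $N$, choose $N'$ so that $v_\kappa$ has an expansion of order $N$ in $H^{-N'}$. Then arrange that $f_\kappa$ is $(N+1,N')$-regular. Since $\|v_\kappa\|_{L_1}=O(\kappa^a)$, the pairing has an expansion of order $N$, with principal part $\langle[f],[v]\rangle$. The coefficients of $[v]$ are supported in $\operatorname{supp}\psi$. Near this set $f_\kappa=r^+Pw_\kappa$, so $[f]=P[u]$ there, to the order considered. This proves (4.4). $\square$

### 4.3 Kernels that the principal parts do not see

The lower-order terms in (4.3) are complicated. The next theorem makes it unnecessary to compute them.

**Theorem 4.3.** *Let $E\in C_0^\infty(\mathcal C\times\mathcal C)$ vanish for $\tau=0$. Assume that $\Box E$ vanishes to infinite order on $\{\tau=0,\ |\sigma|<\delta\}$ for some $\delta>0$. Then*
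$$\langle E,[u]\otimes[v]\rangle=0 .$$

*Proof.* We identify kernels with operators, and write $E=X+X'$ with $X=1_{\{\tau>0\}}E$. Both $X$ and the transpose ${}^tX'$ are Volterra operators in $s$. They map $C_0^\infty(\Omega)$ into itself. Set
$$
W=PX+X'P=(PX-XP)+EP .
$$

We first show that the kernel of $W$ is a smooth function plus a distribution compactly supported in $(M\setminus\partial\Omega)^2$. The operators $EP$, $P''X$ and $XP''$ have smooth kernels, since $X$ and ${}^tX$ map $C^\infty$ into $C_0^\infty$. It remains to consider $P'X-XP'$, where we take $\rho<\delta/4$ in (2.2).

By (2.4), $\Box$ has order one in $\partial_\tau$. As $E$ vanishes for $\tau=0$, the operator $Y=LX-XL$ therefore has the kernel $-1_{\{\tau>0\}}\Box E$. Hence $Y=Y_0+Y_1$, where $Y_0\in C_0^\infty$ and $Y_1$ is compactly supported in $\{|s|>\delta/2,\ |s'|>\delta/2\}$. Duhamel's formula gives
$$
\cos(t\sqrt L)X-X\cos(t\sqrt L)=-\int_0^t\frac{\sin((t-t')\sqrt L)}{\sqrt L}\,Y\cos(t'\sqrt L)\,dt' .
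$$
The contribution of $Y_0$ has a smooth kernel that is $O(t^2)$ in $C^\infty$. For $t\le\rho$, the contribution of $Y_1$ is supported at distance at least $\delta/4$ from $\partial\Omega$ in both variables. Integration against $\chi(t)t^{-1-2a}$ proves the assertion on $W$.

Next fix $\kappa$. Let $u^\epsilon,v^\epsilon\in C_0^\infty(\Omega)$ be obtained from $u_\kappa,v_\kappa$ by cutting off at distance $\epsilon$ from $\partial\Omega$. Since $u_\kappa$ and $v_\kappa$ solve the homogeneous equation in $\Omega$,
$$
\langle(P+\Lambda)Xv^\epsilon,u_\kappa\rangle=0,\qquad\langle v_\kappa,(P+\Lambda)\,{}^tX'u^\epsilon\rangle=0 .\tag{4.7}
$$
We have $|v^\epsilon|\le Cd^{a-1}$, and $E$ vanishes for $\tau=0$. So the second derivatives of $Xv^\epsilon$ are $O(s_+^{a-1})$, uniformly in $\epsilon$. Thus $Xv^\epsilon$ is bounded in $C^{1+a}$, and converges to $Xv_\kappa$ in $C^\beta$ for $2a<\beta<1+a$. It follows that $PXv^\epsilon$ converges uniformly on $\overline\Omega$. The same holds for $P\,{}^tX'u^\epsilon$.

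We can therefore pass to the limit in (4.7), and in the identity
$$\langle W,u^\epsilon\otimes v^\epsilon\rangle=\langle PXv^\epsilon,u^\epsilon\rangle+\langle v^\epsilon,P\,{}^tX'u^\epsilon\rangle .$$
Adding the two equations in (4.7), we find
$$
\langle E,u_\kappa\otimes v_\kappa\rangle=-\Lambda^{-1}\langle W,u_\kappa\otimes v_\kappa\rangle .
$$
The last pairing has a complete expansion, by Theorem 4.2 $1^\circ$ and the structure of $W$. So the left-hand side has principal part zero. $\square$

## 5. Solution of the inverse problem

### 5.1 The boundary data

For $\varphi,\psi\in C^\infty(\partial\Omega)$, the data (0.2) on $\operatorname{supp}\varphi\cup\operatorname{supp}\psi$ determine the measure
$$
\varrho_{\varphi\psi}=\sum_k\langle\gamma_0^au_k,\varphi\rangle\,\langle\gamma_0^au_k,\psi\rangle\,\delta_{\lambda_k}.
$$

**Lemma 5.1.** *When $\varphi$ and $\psi$ have disjoint supports, $\varrho_{\varphi\psi}$ and $\mathcal N_{\varphi\psi}$ determine one another.*

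*Proof.* By (2.5), $K_{\Lambda_1}-K_{\Lambda_0}=(\Lambda_0-\Lambda_1)R_{\Lambda_1}K_{\Lambda_0}$. Hence the divided difference of $K_\Lambda\varphi$ at distinct points $\Lambda_0,\dots,\Lambda_N$ is
$$(-1)^NR_{\Lambda_N}\cdots R_{\Lambda_1}K_{\Lambda_0}\varphi .$$
By Sobolev embedding, a sufficiently long product of resolvents maps $L_q$ into $L_2$, and $L_2$ into $H_{q'}^{a(2a)}$. For large $N$ we may therefore apply $\gamma_0^a$ termwise to the eigenfunction expansion.

By (2.6), $\langle K_\Lambda\varphi,u_k\rangle=\langle\varphi,\gamma_0^au_k\rangle/(\lambda_k+\Lambda)$. So the divided difference of $\mathcal N_{\varphi\psi}$ equals
$$
(-1)^N\int\frac{d\varrho_{\varphi\psi}(\lambda)}{(\lambda+\Lambda_0)\cdots(\lambda+\Lambda_N)} .
$$
This is meromorphic in $\Lambda_0$, and its poles and residues give $\varrho_{\varphi\psi}$. Conversely, it determines $\mathcal N_{\varphi\psi}$ up to a polynomial. The polynomial is fixed by the fact that $\mathcal N_{\varphi\psi}(\Lambda)\to0$ for $\Lambda\to\infty$, by Theorem 4.2. $\square$

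We now compare two systems $(M_j,g_j,V_j,\Omega_j)$, $j=1,2$, as in Section 2.1, with the same $a$.

**Hypothesis 5.2.** $1^\circ$ *The manifolds $M_1$ and $M_2$ contain a common connected open set $O$, on which $g_1=g_2$ and $V_1=V_2$ are real-analytic. There are given disjoint nonempty open subsets $U,U'$ of $\partial\Omega_1\cap O$, and $\Omega_1$ and $\Omega_2$ coincide in a neighborhood of $U\cup U'$.*

$2^\circ$ *For each $(x',y')\in U\times U'$, the unit speed normal geodesics from $x'$ and $y'$, taken both inward or both outward, have one of the following properties:*

(a) *Both stay in $O$ up to and including a time at which one of them reaches a focal point of the boundary.*

(b) *Both stay in $O$ for all times. There is a $\delta>0$ such that, at large times $t$, each of the two points is the center of a ball in $O$ that is isometric to a Euclidean ball of radius $\delta t$ and on which $V_1=0$.*

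### 5.2 The difference of the two kernels

Let $D$ be the kernel of $P_1-P_2$ on $O\times O$.

**Lemma 5.3.** *Assume Hypothesis* 5.2 $1^\circ$.

$1^\circ$ *$D$ is real-analytic, and $\Box D=0$.*

$2^\circ$ *If $x$ and $y$ are centers of Euclidean balls of radius $3\rho$ in $O$ on which $V_1=0$, then the derivatives of $D$ of order $m$ at $(x,y)$ are bounded by $C_m\rho^{-n-2a-m}$.*

$3^\circ$ *If $D=0$, then $\cos t\sqrt{L_1}$ and $\cos t\sqrt{L_2}$ have the same kernel on $O\times O$ for all $t$.*

*Proof.* For $f,h\in C_0^\infty(O)$ let
$$
C(t)=\langle\cos(t\sqrt{L_1})f,h\rangle-\langle\cos(t\sqrt{L_2})f,h\rangle .
$$
Then $|C(t)|\le2\|f\|_{L_2}\|h\|_{L_2}$. If the closed $\rho$-neighborhood of $\operatorname{supp}f$ lies in $O$, then $C(t)=0$ for $|t|\le\rho$. Applying $L$ to either $f$ or $h$ replaces $C$ by $-C''$. With $k=l+l'$, formula (2.1) and integration by parts give
$$
\langle L_x^lL_y^{l'}D,f\otimes h\rangle=(-1)^{k+1}C_a\frac{\Gamma(2a+2k+1)}{\Gamma(2a+1)}\int_\rho^\infty C(t)\,t^{-1-2a-2k}\,dt .\tag{5.1}
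$$
In particular $\Box D=0$. The right-hand side is bounded by
$$C'\,\Gamma(2a+2k)\,\rho^{-2a-2k}\|f\|_{L_2}\|h\|_{L_2}.$$

By use of a local parametrix, any derivative of a Dirac measure can be written $L^rf_1+f_2$, for some $r$, with $f_1,f_2\in L_2$ supported near the point. Doing this in both variables, we find that $D$ is smooth and that
$$|(L_x+L_y)^kD|\le C^{k+1}(2k)!$$
on compact sets. For an elliptic operator of order two with analytic coefficients, such estimates imply analyticity, by the theorem of Kotake and Narasimhan [KN62]. This shows $1^\circ$. The same argument, after scaling the two balls to unit size, gives $2^\circ$.

If $D=0$, the integrals in (5.1) vanish for all $k$. The polynomials in $t^{-2}$ are dense in the continuous functions on $[\rho,\infty]$, so $C(t)=0$ for all $t$. $\square$

The last step is the wave equation version of the moment argument in [FGKU21].

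Near $U\times U'$, write the Taylor series of $D$ in $\tau$ as
$$
D\sim\sum_{k\ge0}\tau^kD_k(\sigma,x',y').
$$

**Proposition 5.4.** *Assume Hypothesis* 5.2 $1^\circ$*, and let $a$ be admissible. Suppose that the two systems have the same $\mathcal N_{\varphi\psi}$ for all $\varphi\in C_0^\infty(U)$ and $\psi\in C_0^\infty(U')$. Then $D_0$ vanishes to infinite order at $\sigma=0$.*

*Proof.* Let $\varphi\in C_0^\infty(U)$ and $\psi\in C_0^\infty(U')$. Since $D$ is smooth, the operators $B_j$ of the two systems agree near the patches. By (4.3), so do $[u]$ and $[v]$. Then (4.4) gives
$$
\langle D,[u]\otimes[v]\rangle=0 .\tag{5.2}
$$

Choose $\eta\in C_0^\infty(U\times U')$ equal to 1 on an open neighborhood $U_0$ of $\operatorname{supp}\varphi\times\operatorname{supp}\psi$. On $\mathcal C\times\mathcal C$ in the first system we construct a progressing wave $E\sim\sum_{k\ge1}\tau^kE_k$. By (2.4), the coefficient of $\tau^{k-1}$ in $\Box E$ is
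$$
k\bigl(2\partial_\sigma+H(x',\sigma)+H(y',\sigma)\bigr)E_k+\text{terms involving }E_1,\dots,E_{k-1}.\tag{5.3}
$$
Equate these coefficients to zero, and solve the resulting linear ordinary differential equations with $E_k=\eta D_k$ at $\sigma=0$. Borel's lemma and a cutoff in $s$ and $s'$ give a function $E$ satisfying the hypotheses of Theorem 4.3. Hence (5.2) holds with $D$ replaced by $D'=D-E$.

Suppose now that $D_0=\alpha(x',y')\sigma^N+O(\sigma^{N+1})$ on $U\times U'$, for some $N\ge0$. We show that $\alpha=0$; the proposition then follows by induction.

Consider the Taylor series of $D'$ in $(\tau,\sigma)$, over $U_0$. It is annihilated by $\Box$. It contains no pure powers $\tau^k$ with $k\ge1$, and its pure powers of $\sigma$ are those of $D_0$. By (2.4), its homogeneous part of lowest degree is annihilated by $\partial_\sigma\partial_\tau$, and so has no mixed terms. Consequently, over $U_0$,
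$$
D'=\alpha\,2^{-N}(s+s')^N+O\bigl((|s|+|s'|)^{N+1}\bigr).
$$

By (4.3), $\mu_m\varphi$ annihilates multiples of $s^{m+1}$, and
$$\langle\mu_m\varphi,s^mf\rangle=(-1)^mm!\,c_m\int_{\partial\Omega}\varphi f .$$
In view of (3.2), the coefficient of $\varepsilon_N$ in $\langle D',[u]\otimes[v]\rangle$ is therefore
$$
(-\tfrac12)^N\,N!\;b_N\iint\alpha(x',y')\,\varphi(x')\,\psi(y') .
$$
This coefficient vanishes, and $b_N\ne0$ by Proposition A.1. Since $\varphi$ and $\psi$ are arbitrary, $\alpha=0$. $\square$

### 5.3 The uniqueness theorem

We shall use the following result of Saksala and Shedlock [SS25, Th. 1.1]. It extends a theorem of Helin, Lassas, Oksanen and Saksala [HLOS16], and rests on the method of [BK92].

*Let two complete connected Riemannian manifolds with smooth real potentials have a nonempty open set $O$ in common. Suppose that for every $F\in C_0^\infty(\mathbb R_+\times O)$, the solutions of $(\partial_t^2+L_j)w_j=F$ with zero initial data agree on $\mathbb R_+\times O$. Then there is an isometry $\Psi\colon M_1\to M_2$ with $\Psi|_O=\operatorname{id}$ and $V_1=\Psi^*V_2$.*

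Our main result is the following.

**Theorem 5.5.** *Let $a$ be admissible, and assume Hypothesis* 5.2. *Suppose that the two systems have the same boundary spectral data* (0.2) *on $U\cup U'$. More generally, it suffices that they have the same $\varrho_{\varphi\psi}$, or the same $\mathcal N_{\varphi\psi}$, for all $\varphi\in C_0^\infty(U)$ and $\psi\in C_0^\infty(U')$.*

*Then there is an isometry $\Psi\colon(M_1,g_1)\to(M_2,g_2)$ with $\Psi|_O=\operatorname{id}$ and $V_1=\Psi^*V_2$.*

*Proof.* By Lemma 5.1, Proposition 5.4 applies. Pull $D$ back by the normal exponential maps from $U$ and $U'$. This extends the functions $D_k(\sigma,x',y')$ for as long as both geodesics stay in $O$. Geodesics in $O$ are analytic curves, so the pullback is analytic in $(s,s')$ for fixed $(x',y')$. No analyticity of $\partial\Omega_1$ is needed for this. Proposition 5.4 now gives $D_0=0$.

Suppose that some $D_m$ is not identically zero, and take $m\ge1$ minimal. Fix $(x',y')\in U\times U'$. Up to the first focal point, the normal coordinates are local coordinates and (2.4) is valid. As in (5.3), the equation $\Box D=0$ gives
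$$\bigl(2\partial_\sigma+H(x',\sigma)+H(y',\sigma)\bigr)D_m=0 .$$
Hence
$$
D_m(0,x',y')=\bigl(\mathcal J(x',\sigma)\,\mathcal J(y',\sigma)\bigr)^{1/2}D_m(\sigma,x',y').\tag{5.4}
$$
Let $\sigma$ move in the direction given by Hypothesis 5.2 $2^\circ$.

If a focal point is reached within $O$, the product of the Jacobians tends to 0 while $D_m$ stays bounded.

Otherwise (b) holds, and (5.4) is valid for all times. The curvature vanishes along the geodesics for large $|\sigma|$. So the Jacobi fields grow at most linearly, and both Jacobians are $O(|\sigma|^{n-1})$. By Lemma 5.3 $2^\circ$, $D_m=O(|\sigma|^{-n-2a-m})$.

In both cases the right-hand side of (5.4) tends to 0. Thus $D_m(0,x',y')=0$, and then $D_m(\cdot,x',y')=0$ by (5.4) and analyticity. Since $(x',y')$ was arbitrary, this contradicts the choice of $m$.

All the $D_k$ therefore vanish. By analyticity in $(s,s')$, $D$ vanishes on a nonempty open set, and hence on the connected set $O\times O$. By Lemma 5.3 $3^\circ$ and Duhamel's formula, the two wave equations have the same solutions in $O$ for sources in $O$. The quoted result gives $\Psi$. $\square$

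### 5.4 Consequences, and evolution problems

*Proof of Theorem* 0.1. Let $K\subset\Omega$ be a compact set outside which both systems are Euclidean. Let $O$ be the unbounded component of $\mathbb R^n\setminus K$; it contains $\mathbb R^n\setminus\Omega$.

Take $x_0\in\partial\Omega$ at maximal distance from the origin. The outward normal rays from the boundary points near $x_0$ stay outside a ball containing $K$. So Hypothesis 5.2 holds, with (b), for any two disjoint patches near $x_0$. When $\Omega$ is convex, all outward normal rays stay in $O$, and any two disjoint patches can be used. Now apply Theorem 5.5. $\square$

The next consequence has no counterpart for $a=1$, where the Dirichlet realization does not depend on the exterior of $\Omega$.

**Corollary 5.6.** *Let $a$ be admissible. Let $\Omega$ be an arbitrarily small geodesic ball, and let $g$ and $V$ be known and analytic near $\overline\Omega$. Then the data* (0.2) *on any nonempty open subset of $\partial\Omega$ determine the whole of $(M,g,V)$ up to isometry.*

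*Proof.* The inward normal geodesics focus at the center, so Hypothesis 5.2 holds with (a). $\square$

Consider finally the evolution problem introduced in [G21, Sect. 6]:
$$
\begin{gathered}
\partial_tu+Pu=0\text{ in }\Omega\times\,]0,T[\,,\qquad u=0\text{ outside }\Omega,\\
\gamma_0^{a-1}u=\eta(t)\varphi,\qquad u|_{t=0}=0.
\end{gathered}\tag{5.5}
$$
Here $T>0$ is arbitrary, and $\eta\in C_0^\infty(]0,T[)$ is one fixed nonnegative function, not identically zero. The semigroup $e^{-tP_D}$ is sub-Markovian, so it acts in $L_q(\Omega)$. The solution is
$$
u(t)=\eta(t)K_1\varphi+\int_0^t(\eta-\eta')(t')\,e^{-(t-t')P_D}K_1\varphi\,dt' .
$$

**Corollary 5.7.** *Let $a$ be admissible, and assume Hypothesis* 5.2. *Suppose that for all $\varphi\in C_0^\infty(U)$, the solutions of* (5.5) *for the two systems have the same trace $\gamma_0^au$ on $U'$ for $t$ near $T$. Then the conclusion of Theorem* 5.5 *holds.*

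*Proof.* By (2.6),
$$\langle u(t),u_k\rangle=\langle\varphi,\gamma_0^au_k\rangle\int_0^te^{-\lambda_k(t-t')}\eta(t')\,dt' .$$
For $t$ beyond $\operatorname{supp}\eta$ these coefficients decay exponentially in $\lambda_k$, and
$$
\langle\gamma_0^au(t),\psi\rangle=\int e^{-\lambda t}\,\tilde\eta(\lambda)\,d\varrho_{\varphi\psi}(\lambda),\qquad\tilde\eta(\lambda)=\int e^{\lambda t'}\eta(t')\,dt'>0 .
$$
This Dirichlet series is analytic in $t$. Its values on an interval therefore determine $\varrho_{\varphi\psi}$. $\square$

**Example 5.8.** Hypothesis 5.2 $2^\circ$ cannot be dropped from Theorem 5.5. Let $M_\pm$ be the quotient of the Euclidean plane by the lattice generated by $(1,0)$ and $(\pm\frac14,1)$. Let $V=0$ and $\Omega=\{0<x_2<\frac12\}$.

On the circle $x_2=0$, the kernels $\sum_{\lambda_k=\lambda}\gamma_0^au_k(x)\,\gamma_0^au_k(y)$ are symmetric and translation invariant, hence even in $x_1-y_1$. The reflection $x_1\mapsto-x_1$ maps $M_+$ onto $M_-$. So the two systems have the same $\varrho_{\varphi\psi}$ for all $\varphi,\psi$ on this circle. But the identity map near the circle does not extend to an isometry, since the lattices differ.

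## A. Appendix

### A.1 Nonvanishing of the constants $b_m$

**Proposition A.1.** *If $a$ is admissible, the constants $b_m$ in* (3.2) *are all nonzero.*

*Proof.* For $\vartheta/\pi$ irrational, consider the formal power series
$$
G(X)=\exp\Bigl(-2\sum_{j\text{ odd}}\frac{(-1)^{(j-1)/2}X^j}{j\sin j\vartheta}\Bigr)=\sum_mb_m(\vartheta)X^m .
$$
By (3.1), $b_m=b_m(\pi/(2a))$ for $m<\ell$, where the right-hand side is defined by continuity. When $\ell$ is odd, (3.1) also gives
$$b_{m+r\ell}=b_m\,(-2c_*)^r/r!\qquad(0\le m<\ell,\ r\in\mathbb N_0).$$
Since $b_0=1$ and $c_*\neq0$, it suffices to treat $1\le m<\ell$.

The series for $\arctan X$ shows that
$$(1+iX)^2G(e^{i\vartheta}X)=(1-iX)^2G(e^{-i\vartheta}X).$$
Define $\beta_m$ by $b_m(\vartheta)\sin m\vartheta=2(-1)^m\beta_m$. Comparing coefficients, we get
$$
\beta_0=0,\qquad\beta_1=1,\qquad\beta_{m+1}=\beta_{m-1}+2\cot(m\vartheta)\,\beta_m .\tag{A.1}
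$$
It follows that $i^{1-m}\beta_m$ is a rational function of $e^{2i\vartheta}$ with rational coefficients. It is not the zero function, since $\beta_m>0$ for small $\vartheta>0$. This settles the case where $e^{2i\vartheta}=e^{i\pi/a}$ is transcendental.

For $\ell=1$ there is nothing more to prove, so let $\ell=2r+1\ge3$. Then $e^{i\pi/a}$ is a primitive $\ell$-th root of unity. After a Galois conjugation we may take $\vartheta=\pi/\ell$. The recursion (A.1) defines $\beta_0,\dots,\beta_\ell$ continuously near this value. There $b_\ell(\vartheta)=\pm2/(\ell\sin\ell\vartheta)+O(1)$, so at $\vartheta=\pi/\ell$,
$$|\beta_\ell|=1/\ell .$$

We have $\cot m\vartheta>0$ for $1\le m\le r$, and $\beta_2=2\cot\vartheta>1$. Hence $\beta_m\ge1$ for $1\le m\le r+1$.

For the remaining indices, put $\tilde\beta_m=\beta_{\ell-m}$. This sequence satisfies the same recursion. So $|\beta_m\tilde\beta_{m+1}-\beta_{m+1}\tilde\beta_m|$ is independent of $m$, and it equals $1/\ell$ for $m=0$.

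Suppose that $\tilde\beta_m=0$ for some $1\le m\le r$. Then $|\tilde\beta_{m+1}|=1/(\ell\beta_m)\le\beta_{m+1}/\ell$. Since the cotangents are positive, the recursion gives $|\tilde\beta_k|\le\beta_k/\ell$ for $m\le k\le r+1$. But then
$$
\beta_r\beta_{r+1}=\tilde\beta_{r+1}\tilde\beta_r\le\beta_r\beta_{r+1}/\ell^2,
$$
which is impossible. $\square$

**Remark A.2.** Some restriction on $a$ is needed in Proposition A.1. When $\ell$ is even, (3.1) gives $b_m=0$ for $m\ge\ell$. Also $\beta_3=2\cot^2\vartheta-1$ vanishes for certain irrational $a$. We do not know whether Theorem 5.5 holds for these values.
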